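# On the Determination of Hypergraph Limits by Linear Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vertex cut distance between dense $r$-uniform hypergraphs is known to control the densities of all linear hypergraphs. We prove the converse for every $r$, so that linear densities and the vertex cut distance define the same notion of convergence. The result is quantitative. Agreement on linear hypergraphs with $k$ vertices forces distance $O(k^{-1/4}\log k)$. Agreement on hypergraphs of maximum degree $D$ and any prescribed girth forces distance $O(D^{-1/2})$, and this order is optimal. The proof couples two samples observed along a sparse random hypergraph, then transfers the coupling to the limit objects through a dimension-free transport inequality. We also show that finitely many linear hypergraphs force any step kernel, and we prove uniqueness at every intermediate level between vertex kernels and general hypergraphons.

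## 1. Introduction

Dense graph limit theory rests on the equivalence of two ways of comparing large graphs: counting small subgraphs, and measuring discrepancy across cuts [3, 10]. For $r$-uniform hypergraphs, or $r$-graphs, the simplest limit object is a *kernel*, that is, a symmetric Borel function $W:[0,1]^r\to[0,1]$. The density of an $r$-graph $F$ in $W$ is
$$
t(F,W)=\int_{[0,1]^{V(F)}}\prod_{e\in E(F)}W(x_e)\,dx .
$$
The *vertex cut norm* and *vertex cut distance* are
$$
\|K\|_\square=\sup_{|f_1|,\dots,|f_r|\le1}\Big|\int K(x)\prod_{l=1}^r f_l(x_l)\,dx\Big|,
\qquad
\delta_\square(U,W)=\inf_\varphi\|U-W^\varphi\|_\square .
$$
Here $\varphi$ ranges over measure-preserving bijections of $[0,1]$, applied to each coordinate. Restricting the $f_l$ to indicator functions changes the norm by a factor of at most $2^r$.

A finite $r$-graph $H$ defines a step kernel $W_H$ in the usual way. The distance $\delta_\square$ is the one behind weak hypergraph regularity [7], large deviations for random hypergraphs [12], and the convergence of hypergraph spectra [1].

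**Counting and inverse counting.** An $r$-graph is *linear* if any two of its edges share at most one vertex. For linear $F$, the counting lemma states that
$$
|t(F,U)-t(F,W)|\le e(F)\,\delta_\square(U,W). \tag{1}
$$
See Kohayakawa, Nagle, Rödl and Schacht [7] and Zhao [13, Section 3]. For nonlinear $F$ the inequality can fail. The space of kernels is also compact in $\delta_\square$ [12, 13].

The missing part of this theory is the converse of (1): *do the densities of linear hypergraphs determine a kernel up to vertex cut distance?*

For graphs the answer is yes. Borgs, Chayes, Lovász, Sós and Vesztergombi [3] proved that sufficiently close $k$-vertex densities force distance $O(1/\sqrt{\log k})$. For $r\ge3$, Conlon, Hàn, Person and Schacht [5] settled the case in which one kernel is constant. Elek and Szegedy [6] proved uniqueness and an inverse counting lemma for general hypergraph limits, but their hypotheses involve *all* hypergraphs. To our knowledge, the question for linear hypergraphs has remained open for every $r\ge3$, even qualitatively.

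**The roles of linearity and degree.** The argument for graphs recovers the law of a random induced subgraph from the densities. For $r\ge3$ this step is unavailable, since the law of an induced subhypergraph involves edges that share two vertices. Linear densities describe only observations along a sparse pattern, with at most one edge through each pair. We show that such a pattern suffices, and that its maximum degree determines the accuracy.

**Aims and contributions.** We answer the question affirmatively, with explicit bounds.

- *Inverse counting.* Hypergraphs of bounded degree and arbitrarily large girth determine a kernel at a polynomial rate (Theorem 1). In particular, convergence of linear densities is equivalent to convergence in $\delta_\square$.
- *Optimality.* The dependence on the degree cannot be improved, even if nonlinear hypergraphs are allowed (Theorem 2).
- *Finite forcing.* Every step kernel is determined by finitely many linear densities (Theorem 3).
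- *Higher levels.* Hypergraphs whose edges meet in at most $s$ vertices determine exactly the level-$s$ part of a hypergraphon (Theorem 4).

The proofs are valid for $r=2$ as well, but our claims of novelty concern $r\ge3$.

**Table 1.** Largest vertex cut distance between kernels that agree on a class of hypergraphs, up to constants depending on $r$.

| Class | Upper bound | Lower bound |
|---|---|---|
| Linear, $k$ vertices | $k^{-1/4}\log k$ | $k^{-1/2}$ |
| Degree at most $D$, girth at least $g$ | $D^{-1/2}$ | $D^{-1/2}$ |

## 2. Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$. The letter $C$ denotes absolute constants, and $C_r,c_r$ denote positive constants depending only on $r\ge2$.

A *cycle* of length $\ell\ge2$ consists of distinct edges $e_1,\dots,e_\ell$ and distinct vertices $v_1,\dots,v_\ell$ with $v_i,v_{i+1}\in e_i$, indices modulo $\ell$. The *girth* is the least length of a cycle. Thus linear means girth at least $3$. Let $\mathcal F(n,D,g)$ be the set of $r$-graphs on $[n]$ with maximum degree at most $D$ and girth at least $g$.

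**Kernels and samples.** For $1\le s<r$, a *kernel of level $s$* is a $[0,1]$-valued Borel function $W$ of variables $z_B\in[0,1]$, indexed by the sets $B\subseteq[r]$ with $1\le|B|\le s$, and invariant under permutations of $[r]$. Level $1$ gives the kernels above. Level $r-1$ gives the hypergraphons of [6, 13].

A *sample* of size $n$ is a family $x=(x_A)$ of independent uniform variables, indexed by $A\subseteq[n]$ with $1\le|A|\le s$. It defines the array
$$
W[x](i)=W\big((x_{i(B)})_B\big),\qquad i\in[n]^r,\quad i(B)=\{i_b:b\in B\}.
$$
For an $r$-graph $F$ on $[n]$, put $t(F,W)=\mathbb E\prod_{e\in E(F)}W[x](e)$. For an array $K$ on $[n]^r$, put
$$
\|K\|_{(s)}=\max_h\Big|n^{-r}\sum_{i\in[n]^r}K(i)\prod_{|B|=s}h_B\big((i_b)_{b\in B}\big)\Big|,
$$
where the maximum is over functions $h_B:[n]^B\to[-1,1]$.

Our first auxiliary result turns agreement of densities into a coupling of samples. It is proved in Appendix A.1.

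**Lemma 1.** *Let $U,W$ be kernels of level $s$. Let $e=(e_1,\dots,e_M)$ consist of independent uniform elements of $[n]^r$. Let $I=I(e)\subseteq[M]$ be such that the tuples $e_j$, $j\in I$, have no repeated entries and have distinct underlying sets. For $S\subseteq I$, let $F_S$ be the $r$-graph on $[n]$ with edges $e_j$, $j\in S$. Suppose that*
$$|t(F_S,U)-t(F_S,W)|\le3^{-M}$$
*for every $e$ and every $S\subseteq I(e)$. Then there are samples $x,y$ on a common probability space, and an event $\mathcal E$ of probability at least $1/2$, such that*
$$
\mathbb E\big[\|U[x]-W[y]\|_{(s)}\mathbf 1_{\mathcal E}\big]\le \mathbb E\Big[1-\frac{|I|}M\Big]+2\sqrt{\frac{2\binom rs n^s}{M}} .
$$

The second result passes from samples to populations. It is proved in Appendix C.

**Proposition 1.** *Let $P,Q$ be finitely supported probability measures on the unit ball $\mathbb B$ of a Euclidean space. Let $p_1,\dots,p_n$ be i.i.d. from $P$ and $q_1,\dots,q_n$ be i.i.d. from $Q$, with arbitrary dependence between the two samples. For integers $b\ge2$ and $J\ge1$, there is a random variable $Z\ge0$ with*
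$$
\mathbb EZ\le C\big(b^{-J}+Jb^{1/2}n^{-1/4}\big)
$$
*and the following property. At every outcome and for every nonempty $T\subseteq\mathbb B$, some coupling $\pi$ of $P$ and $Q$ satisfies*
$$
\sup_{u\in T}\int|\langle u,p-q\rangle|\,d\pi\le2J\sup_{u\in T}\frac1n\sum_{i=1}^n|\langle u,p_i-q_i\rangle|+Z .
$$

The bound does not depend on the dimension. The set $T$ may depend on the samples, which is essential in our application.

## 3. Vertex-level Setting

Throughout this section, kernels have level $1$.

### 3.1 Inverse Counting

**Theorem 1.** *Let $D\ge2$, $g\ge3$ and $n\ge D^{g-1}$ be integers. Suppose that kernels $U,W$ satisfy*
$$
|t(F,U)-t(F,W)|\le2^{-nD}\qquad\text{for all }F\in\mathcal F(n,D,g).
$$
*Then both of the following hold.*

*(a)* $\ \delta_\square(U,W)\le C_r\big(D^{-1/2}+n^{-1/6}\big)$.

*(b)* $\ \delta_\square(U,W)\le C_r\big(D^{-1/2}+n^{-1/4}\big)\log n$.

The proof is in Appendix A.2. The term in $D$ comes from observing each vertex through only $D$ edges. The term in $n$ comes from sampling finitely many vertices. The girth affects the required number of vertices but not the constant.

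Two choices of parameters give the upper bounds in Table 1.

**Corollary 1.**

*(a) (Vertex bound) Let $k\ge4$. If $|t(F,U)-t(F,W)|\le2^{-k^{3/2}}$ for all linear $r$-graphs $F$ on $k$ vertices, then $\delta_\square(U,W)\le C_rk^{-1/4}\log k$.*

*(b) (Degree bound) Let $D\ge2$ and $g\ge3$. If $|t(F,U)-t(F,W)|\le2^{-D^{g+1}}$ for all $F\in\mathcal F(D^g,D,g)$, then $\delta_\square(U,W)\le C_rD^{-1/2}$.*

The qualitative consequences answer the question of Section 1.

**Corollary 2.** *Fix $g\ge3$.*

*(a) For a sequence of kernels $(W_i)$, the following are equivalent:*

1. *$t(F,W_i)$ converges for every linear $F$;*
2. *$t(F,W_i)$ converges for every $F$ of girth at least $g$;*
3. *$(W_i)$ is Cauchy in $\delta_\square$.*

*(b) Two finite $r$-graphs that receive the same number of homomorphisms from every $r$-graph of girth at least $g$ are isomorphic.*

Part (b) restricts Lovász's isomorphism criterion [9] to hypergraphs of large girth. Both corollaries are proved in Appendix A.3.

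### 3.2 Optimality

**Theorem 2.** *For every $D\ge1$ there are step kernels $U,W$ such that $t(F,U)=t(F,W)$ for every $r$-graph $F$ of maximum degree at most $D$, while*
$$\delta_\square(U,W)\ge c_rD^{-1/2}.$$

The proof is in Appendix A.4.

**Remark 1.** (1) Theorem 2 allows exact equality, any number of vertices, and nonlinear $F$. Hence, at a given maximum degree, hypergraphs of large girth determine a kernel as accurately as all hypergraphs do, up to a constant factor.

(2) A linear $r$-graph on $k$ vertices has maximum degree at most $k$. The bound in Corollary 1(a) therefore cannot be improved beyond order $k^{-1/2}$.

### 3.3 Step Kernels

A kernel has *at most $q$ steps* if it is almost everywhere constant on the products of classes of some partition of $[0,1]$ into at most $q$ measurable sets.

**Theorem 3.** *For every $q\ge1$ there is a finite family $\mathcal L_q$ of linear $r$-graphs with the following property. If $W$ has at most $q$ steps and $U$ is any kernel with $t(F,U)=t(F,W)$ for all $F\in\mathcal L_q$, then $\delta_\square(U,W)=0$.*

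The proof is in Appendix A.5. The case $r=2$ is due to Lovász and Sós [11], and the case $q=1$ to Conlon, Hàn, Person and Schacht [5].

By compactness and (1), Theorem 3 also applies to sequences. If $t(F,W_{H_i})\to t(F,W)$ for all $F\in\mathcal L_q$, then $\delta_\square(W_{H_i},W)\to0$.

## 4. Higher-level Setting

Call an $r$-graph *$s$-linear* if any two of its edges share at most $s$ vertices.

**Theorem 4.** *Let $1\le s<r$, and let $U,W$ be kernels of level $s$. If $t(F,U)=t(F,W)$ for every $s$-linear $r$-graph $F$, then $t(F,U)=t(F,W)$ for every $r$-graph $F$.*

The proof is in Appendix A.6.

**Remark 2.** The *level-$s$ part* of a hypergraphon is obtained by integrating out the variables $z_B$ with $|B|>s$. In an $s$-linear hypergraph, each such variable occurs in at most one edge. So a hypergraphon and its level-$s$ part have the same $s$-linear densities.

By Theorem 4, two hypergraphons have the same $s$-linear densities if and only if their level-$s$ parts have the same densities of all $r$-graphs. The latter relation is described by the uniqueness theorem of Elek and Szegedy [6].

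## 5. Proof Sketches

We outline Theorem 1. Complete proofs of all results are in the appendices.

*From densities to samples.* Place about $nD/r^2$ random edges on $n$ vertices and delete those that create a large degree or a short cycle. Retain each remaining edge with the probability prescribed by the kernel. The law of the result depends only on densities from $\mathcal F(n,D,g)$, so the experiments for $U$ and $W$ can be coupled to agree with probability $1/2$. The retained edges estimate all cuts of the sampled array to within $O(D^{-1/2})$.

*From samples to kernels.* Comparing each kernel with its own sample, as in [3], would lead to a logarithmic rate. We use the coupled samples only to pair test functions $f$ for $U$ with test functions $\tilde f$ for $W$. For paired tests, the functions $U(\cdot,f_2,\dots,f_r)$ and $W(\cdot,\tilde f_2,\dots,\tilde f_r)$ nearly agree along the samples. Proposition 1 gives one coupling of the vertex spaces under which all these functions nearly agree. Replacing one argument at a time then bounds the cut norm.

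## 6. Discussion

Theorem 1, together with (1) and compactness, gives weak hypergraph limits the same equivalence between counting and cuts that holds for graphs. Two quantitative questions remain.

### 6.1 The exponent in the number of vertices

The dependence on the degree is settled up to a constant, but the dependence on the number of vertices is not. Table 1 leaves the exponent between $1/4$ and $1/2$, and we do not know its value.

### 6.2 Explicit forcing families

The last step of the proof of Theorem 3 uses Hilbert's basis theorem and gives no bound on the members of $\mathcal L_q$. It would be interesting to know whether a number of vertices polynomial in $q$ suffices.

# Appendices

We use four standard facts. In the last three, all measures are finitely supported and $\mathbb B$ is a Euclidean unit ball.

**(F1) Hoeffding's maximal inequality [2].** Suppose each of $X_1,\dots,X_N$ is a centered average of $M$ independent variables with values in an interval of length $L$. Then $\mathbb E\max_iX_i\le L\sqrt{\log N/(2M)}$.

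**(F2) Contraction.** If $\hat P$ is the empirical measure of $m$ i.i.d. points from a measure $P$ on $\mathbb B$, then
$$
\mathbb E\sup_{\|v\|\le1}\Big|\int|\langle v,p\rangle|\,d(\hat P-P)(p)\Big|\le\frac4{\sqrt m}.
$$
Symmetrization and the contraction principle [8, Theorem 4.12] each cost a factor $2$. The remaining Rademacher average has expected norm at most $m^{-1/2}$.

**(F3) Sudakov minoration [8, Theorem 3.18].** If $\Sigma\succeq0$ has trace at most $1$, every subset of $\mathbb B$ that is $\eta$-separated for the seminorm $\|\Sigma^{1/2}\cdot\|$ has at most $\exp(C\eta^{-2})$ points.

**(F4) Kantorovich–Rubinstein duality.** For a pseudometric $c$ on a finite set, the least value of $\int c\,d\pi$ over couplings of $P$ and $Q$ equals the greatest value of $\int\psi\,d(P-Q)$ over functions $\psi$ that are $1$-Lipschitz for $c$.

## A. Proofs

### A.1 Proof of Lemma 1

*Step 1 - Coupling the observations.* Take a sample $x$ independent of $e$. Given $(x,e)$, let $\xi_1,\dots,\xi_M$ be independent Bernoulli variables with means $U[x](e_j)$. Put $O=(e,(\xi_j)_{j\in I})$. Define $(y,e',\xi')$ and $O'$ in the same way from $W$.

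By inclusion–exclusion, for $S\subseteq I$,
$$
\mathbb P\big(\{j\in I:\xi_j=1\}=S\mid e\big)=\sum_{S\subseteq S'\subseteq I}(-1)^{|S'\setminus S|}\,t(F_{S'},U).
$$
There are $3^{|I|}$ pairs $(S,S')$. Hence the laws of $O$ and $O'$ are at total variation distance at most $1/2$.

Couple them so that $\mathcal E=\{O=O'\}$ has probability at least $1/2$. Draw the remaining variables of each experiment from their conditional laws given $O$ and $O'$ respectively. Each experiment keeps its original law.

*Step 2 - Estimating cuts.* By multilinearity, the maximum defining $\|\cdot\|_{(s)}$ is attained at $\pm1$-valued functions $h_B$. Write $h(i)=\prod_Bh_B((i_b)_{b\in B})$. There are at most $2^{\binom rsn^s}$ such products, and they form a set closed under negation.

Given $x$, the variables $\xi_jh(e_j)$ are i.i.d., lie in $[-1,1]$, and have mean $n^{-r}\sum_iU[x](i)h(i)$. By (F1),
$$
\mathbb E\max_h\Big|\frac1M\sum_{j=1}^M\xi_jh(e_j)-n^{-r}\sum_iU[x](i)h(i)\Big|\le\sqrt{\frac{2\binom rsn^s}M}.
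$$
The same holds for $W$. On $\mathcal E$, the two empirical averages differ by at most $1-|I|/M$. The triangle inequality completes the proof. ∎

### A.2 Proof of Theorem 1

Since $\delta_\square\le1$, we may assume $D\ge r^2$. Put $M=\lfloor nD/r^2\rfloor$. Then $M\ge nD/(2r^2)$ and $2^{-nD}<3^{-M}$.

*Step 1 - Reduction to finite spaces.* Densities and $\delta_\square$ are continuous in $L^1$, and $\mathcal F(n,D,g)$ is finite. Average $U$ and $W$ over a sufficiently fine grid of $N$ equal intervals. The hypothesis then still holds with tolerance $3^{-M}$. It suffices to prove bounds independent of $N$ for such step kernels.

We regard them as functions on $\Omega^r$, where $\Omega=[N]$ carries the uniform measure $\mu$. For signed measures $\sigma_l$ on $\Omega$, write
$$
U(\sigma_1,\dots,\sigma_r)=\int U\,d\sigma_1\cdots d\sigma_r .
$$
In this notation a function $f$ stands for the measure $f\mu$, and a point stands for its Dirac mass. A *test* is a function $\Omega\to[-1,1]$.

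*Step 2 - A sparse pattern.* We use the deletion method. Let $e_1,\dots,e_M$ be as in Lemma 1. Discard the index $j$ if one of the following occurs.

- The tuple $e_j$ has a repeated entry. This has probability at most $r^2/n\le r^2/D$.
- Some entry of $e_j$ occurs in at least $D$ other tuples. For each entry, the number of such tuples is binomial with mean at most $rM/n\le D/2$. By Chebyshev's inequality, this event has probability at most $2r/D\le r^2/D$.
- The index $j$ lies on a cycle of length $\ell<g$, where tuples with different indices count as different edges. A tuple contains two given vertices with probability at most $r^2/n^2$. So this event has probability at most
$$
\sum_{\ell=2}^{g-1}M^{\ell-1}n^\ell\Big(\frac{r^2}{n^2}\Big)^\ell\le\frac{r^2}n\sum_{\ell=2}^{g-1}D^{\ell-1}\le\frac{2r^2}D .
$$

Let $I$ be the set of remaining indices. Every $F_S$ with $S\subseteq I$ belongs to $\mathcal F(n,D,g)$, and $\mathbb E[1-|I|/M]\le4r^2/D$.

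Lemma 1 gives samples $x,y\in\Omega^n$ and an event $\mathcal E$ with $\mathbb P(\mathcal E)\ge1/2$, such that $\varepsilon=\|U[x]-W[y]\|_{(1)}$ satisfies
$$
\mathbb E[\varepsilon\mathbf 1_{\mathcal E}]\le C_rD^{-1/2}. \tag{2}
$$

*Step 3 - Pairing test functions.* For $h\in[-1,1]^n$, put
$$
\sigma_h^x=\frac1n\sum_ih_i\delta_{x_i},\qquad\sigma_h^y=\frac1n\sum_ih_i\delta_{y_i}.
$$
Then
$$
\varepsilon=\max_{h^1,\dots,h^r}\big|U(\sigma^x_{h^1},\dots,\sigma^x_{h^r})-W(\sigma^y_{h^1},\dots,\sigma^y_{h^r})\big| .
$$

Let $\zeta_U,\zeta_W$ be the random variables of Lemma 2 (Appendix B) for $(U,x)$ and $(W,y)$. Call tests $f,\tilde f$ *paired* if there is a single $h$ that approximates $f$ for $(U,x)$ and approximates $\tilde f$ for $(W,y)$, in the sense of (8).

By Lemma 2, every test $f$ is paired with some $\tilde f$, and every test $\tilde f$ is paired with some $f$.

Put $\varepsilon'=\varepsilon+r(\zeta_U+\zeta_W)$. Let $(f_l,\tilde f_l)$ be paired tests. Replacing one argument at a time, using (8) and symmetry, gives
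$$
\big|U(f_1,\dots,f_r)-W(\tilde f_1,\dots,\tilde f_r)\big|\le\varepsilon'. \tag{3}
$$
Alternatively, keep $\sigma^x_{h^1}$ and $\sigma^y_{h^1}$ in the first argument, replace only the others, and maximize over $h^1$. This gives
$$
\frac1n\sum_{i=1}^n\big|U(x_i,f_2,\dots,f_r)-W(y_i,\tilde f_2,\dots,\tilde f_r)\big|\le\varepsilon'. \tag{4}
$$

*Step 4 - Coupling the vertex spaces.* In the Euclidean space $L^2(\mu^{r-1})\oplus L^2(\mu^{r-1})$, define
$$
p(a)=(U(a,\cdot),0),\qquad q(a')=(0,W(a',\cdot)).
$$
These vectors lie in the unit ball. Let $P,Q$ be their laws under $\mu$. Let $T$ consist of the vectors
$$
u=2^{-1/2}\big(f_2\otimes\dots\otimes f_r,\ \tilde f_2\otimes\dots\otimes\tilde f_r\big)
$$
with each $(f_l,\tilde f_l)$ paired.

Apply Proposition 1 to the samples $p(x_i)$ and $q(y_i)$, and use (4). Since $\Omega$ is finite, the resulting coupling of $P,Q$ lifts to a coupling $\pi$ of $\mu$ with itself. For all paired tests,
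$$
\int\big|U(a,f_2,\dots,f_r)-W(a',\tilde f_2,\dots,\tilde f_r)\big|\,d\pi(a,a')\le\theta:=2J\varepsilon'+\sqrt2\,Z. \tag{5}
$$

*Step 5 - Bounding the cut norm.* For $\kappa:\Omega^2\to[-1,1]$, let $\kappa'$ and $\kappa''$ be its conditional expectations under $\pi$ given the first and second coordinate respectively. Choose $\tilde\kappa$ paired with $\kappa'$.

Take arbitrary tests $\tilde f_2,\dots,\tilde f_r$, and choose $f_2,\dots,f_r$ paired with them. Multiplying the difference in (5) by $\kappa$ and integrating gives
$$
\big|U(\kappa',f_2,\dots,f_r)-W(\kappa'',\tilde f_2,\dots,\tilde f_r)\big|\le\theta .
$$
Together with (3), this yields
$$
\big|W(\kappa''-\tilde\kappa,\tilde f_2,\dots,\tilde f_r)\big|\le\theta+\varepsilon'\qquad\text{for all tests }\tilde f_2,\dots,\tilde f_r. \tag{6}
$$

Now let $\kappa_1,\dots,\kappa_r:\Omega^2\to[-1,1]$ be arbitrary. By (6) and symmetry, each $\kappa_l''$ can be replaced by $\tilde\kappa_l$ at cost $\theta+\varepsilon'$. Applying (3) afterwards gives
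$$
\big|U(\kappa_1',\dots,\kappa_r')-W(\kappa_1'',\dots,\kappa_r'')\big|\le r(\theta+\varepsilon')+\varepsilon'. \tag{7}
$$

The coupling $\pi$ is realized by a measure-preserving bijection $\varphi$: cut the $a$-th grid interval into pieces of lengths $\pi(a,a')$, and translate each piece into the $a'$-th interval. The kernel $U-W^\varphi$ is constant on products of pieces. Its cut norm is therefore the maximum of the left side of (7). Thus, at every outcome,
$$
\delta_\square(U,W)\le C_r\big(J(\varepsilon+\zeta_U+\zeta_W)+Z\big).
$$

*Step 6 - Conclusion.* Multiply by $\mathbf 1_{\mathcal E}$ and take expectations. Using (2), Lemma 2 and Proposition 1, we obtain
$$
\delta_\square(U,W)\le C_r\big(JD^{-1/2}+b^{-J}+Jb^{1/2}n^{-1/4}\big).
$$
Taking $J=1$ and $b=\lceil n^{1/6}\rceil$ gives (a). Taking $b=2$ and $J=\lceil\log_2n\rceil$ gives (b). ∎

### A.3 Proofs of Corollaries 1 and 2

For Corollary 1(a), apply Theorem 1(b) with $n=k$, $D=\lfloor\sqrt k\rfloor$ and $g=3$. For Corollary 1(b), apply Theorem 1(a) with $n=D^g$.

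In Corollary 2(a), statement 3 implies statement 1 by (1), and statement 1 implies statement 2 trivially. If statement 2 holds, then Corollary 1(b) gives
$$\limsup_{i,j\to\infty}\delta_\square(W_i,W_j)\le C_rD^{-1/2}$$
for every $D$. This is statement 3.

For Corollary 2(b), the one-vertex hypergraph shows that the two $r$-graphs $H,H'$ have the same number $N$ of vertices. Their densities then agree, so $\delta_\square(W_H,W_{H'})=0$ by Corollary 1(b).

Let $I_1,\dots,I_N$ be the intervals representing the vertices. For any $\varphi$, the matrix with entries $N|I_a\cap\varphi^{-1}(I_{a'})|$ is doubly stochastic. By Birkhoff's theorem, there is a permutation $\tau$ with
$$|I_a\cap\varphi^{-1}(I_{\tau(a)})|\ge(N\cdot N!)^{-1}\qquad\text{for all }a.$$
If $H\not\cong H'$, then $\tau$ changes the adjacency of some $r$-set. Testing with the indicators of the corresponding $r$ intersections gives $\|W_H-W_{H'}^\varphi\|_\square\ge(N\cdot N!)^{-r}$. Since $\varphi$ was arbitrary, this is a contradiction. ∎

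### A.4 Proof of Theorem 2

The construction uses a small $D$-wise independent distribution. The distance estimate averages over random cuts, in the spirit of the weak regularity lower bound of Conlon and Fox [4].

*Step 1 - Construction.* Put $m=100D$, and let $\rho$ be uniform on $\{\pm1\}^m$. By Carathéodory's theorem, there is a probability measure $\rho'$ on $\{\pm1\}^m$ with the same moments up to degree $D$ and with at most
$$
\sum_{i\le D}\binom mi\le(100e)^D\le e^{0.06m}
$$
atoms.

The set of types is $\{\pm1\}^m\sqcup([m]\times\{\pm1\})$. Give each of the two parts mass $1/2$. On the second part use the uniform measure. On the first part use $\rho$ for $U$ and $\rho'$ for $W$.

Define a symmetric function $K$ on pairs of types by $K(z,(j,\tau))=\tau z_j$, and $K=0$ within each part. Both kernels are given on types by
$$
\frac12+\frac1{r(r-1)}\sum_{l<l'}K(c_l,c_{l'})\in[0,1].
$$

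*Step 2 - Equality of densities.* Let $F$ have maximum degree at most $D$. Condition on the part containing each vertex and on all types in the second part. Each edge factor is affine in each remaining type $z_v$. Their product thus has degree at most $D$ in each $z_v$. The $z_v$ are independent, so the expectation is the same under $\rho$ and $\rho'$.

*Step 3 - Distance.* Fix $\varphi$. For $x\in[0,1]$, let $a(x)$ be the $U$-type of $x$, and let $a'(x)$ be the $W$-type of $\varphi(x)$.

For $\sigma\in\{\pm1\}^m$, put $f_2(x)=\tau\sigma_j$ if $a(x)=(j,\tau)$, and $f_2(x)=0$ otherwise. Put $f_l=1$ for $l\ge3$.

We have $\int f_2=0$, and $K(c,\cdot)$ has mean zero under both type distributions for every $c$. So only the pair $(l,l')=(1,2)$ contributes to the cut integral. For $z\in\{\pm1\}^m$ and any type $c$,
$$
\int K(z,a(x))f_2(x)\,dx=\frac{\langle z,\sigma\rangle}{2m},\qquad
\int K(c,a'(x))f_2(x)\,dx=\frac{\langle w(c),\sigma\rangle}{2m},
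$$
where $w(c)\in\mathbb R^m$ does not depend on $\sigma$.

Let $X=\{x:a(x)\in\{\pm1\}^m\}$. Choose the best $f_1$ supported on $X$, average over $\sigma$, and use Khintchine's inequality $\mathbb E|\langle v,\sigma\rangle|\ge\|v\|_2/\sqrt3$. This gives
$$
r(r-1)\|U-W^\varphi\|_\square\ge\frac1{2\sqrt3\,m}\int_X\|a(x)-w(a'(x))\|_2\,dx .
$$

For any fixed $w$, the quantity $\|z-w\|_2^2$ is at least the Hamming distance from $z$ to the sign vector of $w$. By Hoeffding's inequality,
$$\rho\{z:\|z-w\|_2^2\le m/4\}\le e^{-m/8}.$$
The kernel $W$ has at most $e^{0.06m}+2m\le2e^{0.06m}$ types of positive mass, and $2e^{0.06m-m/8}\le1/2$. Hence the integrand is at least $\sqrt m/2$ on a set of measure at least $1/4$. The right side is therefore at least $1/(16\sqrt{3m})$, for every $\varphi$. ∎

### A.5 Proof of Theorem 3

We combine a hypergraph from [5] with the classical observation that a product of squared distances detects finite support.

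*Step 1 - A linear hypergraph that detects zero.* Put $p=r-1$. Take variables $w_{l,\omega'}$ for $l\in[p]$ and $\omega'\in\{0,1\}^{[p]\setminus\{l\}}$. For $\omega\in\{0,1\}^p$, write $w^\omega=(w_{l,\omega_{-l}})_{l\in[p]}$, where $\omega_{-l}$ omits coordinate $l$. Two distinct $\omega$ share at most one variable.

For every bounded $A:[0,1]^p\to\mathbb R$,
$$
\|A\|_\square^{2^p}\le\int\prod_\omega A(w^\omega)\,dw .
$$
To see this, start from $\int A\prod_l f_l$ and apply Cauchy–Schwarz $p$ times. At the $l$-th application, keep the variables of class $l$ outside the square, discard the factors $f_l$, and duplicate all other variables.

*Step 2 - Forcing at most $q$ steps.* For $x\in[0,1]$ and $z=(z_\omega)_{\omega\ne0}$, define
$$
L_U(x,z)=\int U(x,w^0)\prod_{\omega\ne0}U(z_\omega,w^\omega)\,dw,
$$
and put
$$
\Phi(U)=\int\prod_{1\le i<j\le q+1}\|L_U(x_i,\cdot)-L_U(x_j,\cdot)\|_{L^2}^2\,dx_1\cdots dx_{q+1}.
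$$

Expanding the squares writes $\Phi(U)$ as a fixed linear combination of densities. Each hypergraph that occurs consists of copies of the one defining $L_U$, glued along their vertices of type $x$ and $z$. Every edge has exactly one such vertex, and these vertices are distinct within a copy. So all these hypergraphs are linear. Include them in $\mathcal L_q$.

If $W$ has at most $q$ steps, then $\Phi(W)=0$, and hence $\Phi(U)=0$. The law of $L_U(x,\cdot)$ in $L^2$ then has at most $q$ points in its support. Otherwise, disjoint neighborhoods of $q+1$ support points would make $\Phi(U)$ positive. Partition $[0,1]$ according to the value of $L_U(x,\cdot)$.

Let $f$ be bounded, with integral zero on every class. Then $\int f(x)L_U(x,z)\,dx=0$ for almost every $z$. Integrating against $\prod_{\omega\ne0}f(z_\omega)$ gives
$$
\int\prod_\omega A(w^\omega)\,dw=0,\qquad A=\int f(x)U(x,\cdot)\,dx .
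$$
By Step 1, $A=0$. Thus $U$ depends on its first variable only through its class. By symmetry, $U$ has at most $q$ steps.

*Step 3 - Conclusion.* For kernels with at most $q$ steps, $t(F,U)-t(F,W)$ is a polynomial in the class measures and values of both kernels. By Hilbert's basis theorem, finitely many of these polynomials, with $F$ linear, generate the ideal generated by all of them. Add the corresponding $F$ to $\mathcal L_q$.

Agreement on $\mathcal L_q$ now implies agreement on all linear $r$-graphs. Corollary 1 gives $\delta_\square(U,W)=0$. ∎

### A.6 Proof of Theorem 4

*Step 1 - Closeness in cut norm.* Apply Lemma 1 with $M=\lceil n^{s+1/2}\rceil$. Discard $j$ if $e_j$ has a repeated entry or shares $s+1$ vertices with another tuple. This has probability at most
$$
\frac{r^2}n+M\binom r{s+1}\Big(\frac rn\Big)^{s+1}=o(1).
$$
Every $F_S$ is $s$-linear. Hence $K=U[x]-W[y]$ satisfies $\mathbb E[\|K\|_{(s)}\mathbf 1_{\mathcal E}]\to0$ as $n\to\infty$.

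*Step 2 - Closeness in mean square.* Write $\operatorname{av}$ for the average over $[n]^r$. Fix $\gamma>0$. Choose $[0,1]$-valued functions $U',W'$ within $\gamma$ of $U,W$ in $L^1$, both constant on the cells of a grid with $L$ cells.

For each cell, the indicator that $(x_{i(B)})_B$ lies in it is an admissible product in the definition of $\|\cdot\|_{(s)}$. Indeed, each factor, indexed by a set $B$, can be assigned to an $s$-set containing $B$. Therefore
$$
|\operatorname{av}(K\cdot U'[x])|\le L\|K\|_{(s)} .
$$
Also $\mathbb E\operatorname{av}|U[x]-U'[x]|\le\gamma+r^2/n$. The same estimates hold for $W$.

Since $K^2=K\cdot U[x]-K\cdot W[y]$ and $|K|\le1$,
$$
\mathbb E[\operatorname{av}(K^2)\mathbf 1_{\mathcal E}]\le2L\,\mathbb E[\|K\|_{(s)}\mathbf 1_{\mathcal E}]+2\gamma+\frac{2r^2}n .
$$
Letting $n\to\infty$ and then $\gamma\to0$ shows that the left side tends to zero.

*Step 3 - Conclusion.* Fix any $r$-graph $F$ on $[v]$, with an ordering of each edge. Define
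$$
T_U=n^{-v}\sum_{i\in[n]^v}\prod_{e\in E(F)}U[x](i_e),
$$
and define $T_W$ likewise from $y$.

Terms with injective $i$ have mean $t(F,U)$, and terms with disjoint images are independent. So $T_U\to t(F,U)$ and $T_W\to t(F,W)$ in $L^2$. Moreover, $|T_U-T_W|\le e(F)\operatorname{av}|K|$. Since $\mathbb P(\mathcal E)\ge1/2$, Step 2 gives $t(F,U)=t(F,W)$. ∎

## B. Test Functions

Let $U:\Omega^r\to[0,1]$ be symmetric, where $(\Omega,\mu)$ is a finite probability space. Let $x_1,\dots,x_n$ be i.i.d. from $\mu$, with empirical measure $\hat\mu$. We use the notation of Appendix A.2.

**Lemma 2.** *There is a random variable $\zeta_U\ge0$ with $\mathbb E\zeta_U\le C_rn^{-1/4}$ and the following property. For every test $f$ there is $h\in[-1,1]^n$, and for every such $h$ there is a test $f$, such that*
$$
|U(f\mu-\sigma_h^x,\sigma_2,\dots,\sigma_r)|\le\zeta_U\qquad\text{whenever }|\sigma_2|,\dots,|\sigma_r|\le\mu+\hat\mu. \tag{8}
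$$

*Proof. Step 1 - Comparing two convex sets.* Put $\phi(a)=U(a,\cdot)$, a vector in the unit ball of $L^2(\mu^{r-1})$. Consider the compact convex sets
$$
\Big\{\int\phi f\,d\mu:|f|\le1\Big\}\qquad\text{and}\qquad\Big\{\int\phi\,d\sigma_h^x:h\in[-1,1]^n\Big\}.
$$
Their support functions are $\int|\langle v,\phi\rangle|\,d\mu$ and $\int|\langle v,\phi\rangle|\,d\hat\mu$. Their Hausdorff distance $\Delta$ is the largest difference of these functions over unit vectors $v$. By (F2), $\mathbb E\Delta\le4/\sqrt n$.

Starting from either $f$ or $h$, we can thus choose the other so that $\sigma=f\mu-\sigma_h^x$ satisfies $\|\int\phi\,d\sigma\|\le\Delta$.

*Step 2 - Changing the reference measure.* Put $\bar\mu=(\mu+\hat\mu)/2$. Define
$$
R(a,a')=\int U(a,z)U(a',z)\,d\mu^{r-1}(z),
$$
and define $\bar R$ in the same way with $\bar\mu$ in place of $\mu$. Let $\Gamma=\iint|\bar R-R|\,d\bar\mu\,d\bar\mu$.

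Since $|\sigma|\le2\bar\mu$, Cauchy–Schwarz bounds the left side of (8) by
$$
2^{r-1}\Big(\iint\bar R\,d\sigma\,d\sigma\Big)^{1/2}\le2^{r-1}(\Delta^2+4\Gamma)^{1/2}=:\zeta_U .
$$

*Step 3 - Bounding $\Gamma$.* Fix $a,a'$. Changing one sample point changes $\bar R(a,a')$ by at most $r/n$. By the Efron–Stein inequality [2], its variance is at most $r^2/n$.

A draw from $\bar\mu^{r-1}$ can be generated by choosing, for each coordinate, either a fresh point or a uniformly indexed sample point. Conditionally on no index being repeated, its law is $\mu^{r-1}$. Hence $|\mathbb E\bar R(a,a')-R(a,a')|\le r^2/n$.

If $a$ or $a'$ is itself a sample point, resample those at most two points in the definition of $\bar R$. This changes $\bar R$ uniformly by at most $2r/n$ and makes it independent of $(a,a')$.

Altogether,
$$\mathbb E\Gamma\le\frac r{\sqrt n}+\frac{r^2+2r}n,$$
and the bound on $\mathbb E\zeta_U$ follows by Jensen's inequality. ∎

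## C. Transport Inequality

We prove Proposition 1. The argument combines Maurey's empirical method with Dudley-type chaining, applied to a Kantorovich potential.

Put $\eta=b^{1/2}n^{-1/4}$. If $\eta>1$, take $Z=2$. Assume $\eta\le1$. Let $\mathcal S$ be the union of the supports of $P$ and $Q$, and let $\hat P,\hat Q$ be the empirical measures.

*Step 1 - A deterministic net.* Let $\Sigma=\frac12\int pp^\top\,d(P+Q)$. Take a maximal $\eta$-separated set $\mathcal N\subseteq\mathbb B$ for $\|\Sigma^{1/2}\cdot\|$, containing $0$. By (F3), $\log|\mathcal N|\le C\eta^{-2}$.

Let $\Delta$ be the sum of the two suprema in (F2) for $P$ and $Q$. Then $\mathbb E\Delta\le8/\sqrt n\le8\eta$. Every $u\in\mathbb B$ has some $u'\in\mathcal N$ with
$$
\int|\langle u-u',p\rangle|\,d(P+Q)\le2\eta,\qquad\int|\langle u-u',p\rangle|\,d(\hat P+\hat Q)\le2\eta+2\Delta. \tag{9}
$$

*Step 2 - Definition of $Z$.* For $1\le j\le J$, let $\mathcal C_j$ be the set of pseudometrics on $\mathcal S$ of the form
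$$
c(p,q)=\min\Big\{16b^{1-j},\ \frac1{b^{2j}}\sum_{i=1}^{b^{2j}}|\langle u_i,p-q\rangle|+\frac1{b^{2j-2}}\sum_{i=1}^{b^{2j-2}}|\langle v_i,p-q\rangle|\Big\}, \tag{10}
$$
with all $u_i,v_i\in\mathcal N$. Then $\log|\mathcal C_j|\le Cb^{2j}\eta^{-2}$.

For each $c\in\mathcal C_j$, fix a maximizer $\psi_c$ in (F4) for $P,Q$, with values in $[0,16b^{1-j}]$. These functions do not depend on the samples. Put
$$
Y_j=\max_{c\in\mathcal C_j}\Big|\int\psi_c\,d(P-\hat P)\Big|+\max_{c\in\mathcal C_j}\Big|\int\psi_c\,d(Q-\hat Q)\Big| .
$$
Applying (F1) to each sample separately gives
$$
\mathbb EY_j\le Cb^{1-j}\sqrt{\frac{b^{2j}\eta^{-2}}n}=\frac{Cb}{\eta\sqrt n}=C\eta .
$$
Define
$$
Z=8b^{-J}+\sum_{j=1}^J(Y_j+8\eta+4\Delta).
$$
This variable has the required expectation.

*Step 3 - Duality.* Fix an outcome and a set $T$. We may add $0$ to $T$. Let
$$\varepsilon=\sup_{u\in T}\frac1n\sum_i|\langle u,p_i-q_i\rangle| .$$
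For a finitely supported probability measure $\lambda$ on $T$, put
$$
d_\lambda(p,q)=\int|\langle u,p-q\rangle|\,d\lambda(u).
$$

The couplings of $P$ and $Q$ form a compact convex set. By the minimax theorem and (F4), it suffices to prove that
$$
\int\psi\,d(P-Q)\le2J\varepsilon+Z \tag{11}
$$
for every such $\lambda$ and every $\psi:\mathcal S\to\mathbb R$ that is $1$-Lipschitz for $d_\lambda$.

*Step 4 - Decomposing the potential.* Apply (F2) to samples from $\lambda$, noting that $\|p-q\|\le2$. For each $j\ge1$ we obtain a pseudometric $d_j$, which is an average of $b^{2j}$ functions $|\langle u,p-q\rangle|$ with $u\in T$, such that
$$
|d_j-d_\lambda|\le8b^{-j}\quad\text{on }\mathcal S\times\mathcal S .
$$
Put $d_0=0$. It has the same form with $u=0$ and satisfies the same bound.

Define
$$
\psi_j(p)=\min_{q\in\mathcal S}\{\psi(q)+d_j(p,q)\}.
$$
Then $\psi_j$ is $1$-Lipschitz for $d_j$, the function $\psi_0$ is constant, and $\psi-8b^{-j}\le\psi_j\le\psi$.

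Consequently, $\psi_j-\psi_{j-1}$ is $1$-Lipschitz for
$$c_j=\min\{16b^{1-j},\ d_j+d_{j-1}\}.$$
By the definition of $\varepsilon$, we also have $\frac1n\sum_ic_j(p_i,q_i)\le2\varepsilon$.

*Step 5 - Bounding one scale.* Replace every vector $u$ defining $c_j$ by its approximation $u'\in\mathcal N$. This produces some $c\in\mathcal C_j$, of the form (10). We have
$$
|c_j-c|(p,q)\le w(p)+w(q),
$$
where $w$ is a sum of two averages of functions $|\langle u-u',\cdot\rangle|$. By (9),
$$
\int w\,d(P+Q)\le4\eta,\qquad\int w\,d(\hat P+\hat Q)\le4\eta+4\Delta .
$$

Let $\pi$ be an optimal coupling of $P,Q$ for the cost $c$. Then
$$
\begin{aligned}
\int(\psi_j-\psi_{j-1})\,d(P-Q)
&\le\int c_j\,d\pi\\
&\le\int\psi_c\,d(P-Q)+4\eta\\
&\le\int\psi_c\,d(\hat P-\hat Q)+Y_j+4\eta\\
&\le\frac1n\sum_ic(p_i,q_i)+Y_j+4\eta\\
&\le2\varepsilon+Y_j+8\eta+4\Delta .
\end{aligned}
$$

*Step 6 - Conclusion.* Sum over $1\le j\le J$. The constant $\psi_0$ contributes nothing, and $0\le\psi-\psi_J\le8b^{-J}$. This proves (11). ∎
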